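\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bad}{\mathcal{B}}

\begin{document}
\title{A short proof of the percolation results for the\\ Continuum Random Cluster Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the continuum random cluster model, a Boolean model of activity $z$ and radius law $Q$ receives a weight $q$ for each connected component. Houdebert showed that it has a subcritical phase at small $z$ and a supercritical phase at large $z$, even when the radii can be arbitrarily small. We give a short proof of his result in its full generality. We also show that a large atom of $Q$ at $0$ prevents percolation at large $z$, contrary to his conjecture. The method is to apply the DLR equations to well-chosen sets of positions and radii, for which one volume bound controls every boundary condition.
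\end{abstract}

\section{Introduction}
The Continuum Random Cluster Model (CRCM) is the Gibbs process of balls in $\R^d$ with formal density $q^{N_{cc}}$ with respect to a Poisson Boolean model of intensity $z$ and radius law $Q$. Here $N_{cc}$ counts the connected components of the union of the balls. This paper gives a short proof that the model percolates when $z$ is large and does not when $z$ is small.

With deterministic radii, the CRCM was used by Chayes, Chayes and Koteck\'y \cite{cck} and by Georgii and H\"aggstr\"om \cite{gh} to prove phase transitions in the Widom-Rowlinson and continuum Potts models. In that setting a new ball merges a bounded number of components, so the model lies stochastically between two Poisson processes. With random radii the infinite-volume model was constructed by Dereudre and Houdebert \cite{dh15}. A new ball can then merge any number of tiny components, and only one of the two comparisons remains available. It says nothing about the supercritical phase for $q>1$, or about the subcritical phase for $q<1$.

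Houdebert \cite{h} established these two phases by two different arguments. For $q>1$ he surrounds a cube with a protective layer, rules out by a Poisson large deviation estimate that the layer holds $\epsilon z$ small balls, and compares two DLR integrals on the remaining event. For $q<1$ he finds by infinite descent a ball of each component whose removal leaves boundedly many pieces, and counts such balls with the GNZ equations. Following Coupier and Dereudre \cite{cd}, he concludes in both cases with the domination theorem of Liggett, Schonmann and Stacey \cite{lss}. The later paper \cite{dh19} quotes the result, and we know of no other proof.

The tiny balls are troublesome because they occur in the boundary condition of a spatial box. We therefore resample them too. We use a set $U$ of pairs (centre, radius), chosen so that a ball outside $U$ cannot be much smaller than an inserted ball which it touches. For $q>1$, the set $U$ consists of the balls we want to insert and all the tiny balls near them. For $q<1$, it is the cone $\{(x,R): |x|+2R\le c\}$. Each of the two difficult statements then reduces to a one-line estimate, \eqref{eq:large} or \eqref{eq:small}, which holds for every boundary condition. No exceptional event, large deviation estimate, GNZ equation or descent is needed, and neither is \cite{lss}.

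The choice of these sets is the new ingredient. The others are known. Volume bounds on the number of components meeting a ball appear in \cite[Section 2.2]{dh15} and in \cite{h}, and \cite{h} already weighs the mass of the large balls against $q$ times that of the small ones. Bounding void probabilities through partition functions and then counting contours is the scheme used by Stucki \cite{stucki} for unmarked Gibbs processes; see also Last and Otto \cite{lo} for void probabilities on general spaces. The two easy statements are obtained as in \cite{h}, by comparison with the Boolean model.

Section \ref{sec:def} defines the model and Section \ref{sec:results} states the results. Section \ref{sec:dom} proves the two easy statements, and Section \ref{sec:void} gives three elementary lemmas. The supercritical phase for $q\ge1$ is obtained in Section \ref{sec:large} and the subcritical phase for $q<1$ in Section \ref{sec:small}. Section \ref{sec:atom}, which is not needed for the main theorems, treats a large atom at $0$. The standard contour count is recalled in Section \ref{sec:annex}.

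\section{Notations and definitions}\label{sec:def}
\subsection{State space and reference measure}
Fix $d\ge2$. We write $|\cdot|$ for both the Euclidean norm and the volume, $v_d$ for the volume of the unit ball, and $\#$ for cardinality. A point $(x,R)$ of $S=\R^d\times[0,\infty)$ is identified with the closed ball $B(x,R)$. A configuration $\omega$ is a counting measure on $S$ with finitely many centres in each bounded set, and $L(\omega)$ is the union of its balls. The restriction of $\omega$ to $U\subseteq S$ is $\omega_U$. As a subscript, a set $\Lambda\subseteq\R^d$ stands for $\Lambda\times[0,\infty)$.

Let $Q\neq\delta_0$ be a probability measure on $[0,\infty)$ and put $m(dx,dR)=dx\,Q(dR)$. We denote by $\pi^z$ the law of the Poisson process on $S$ with intensity measure $zm$, and by $\pi^z_U$ the law of its restriction to $U$.

\subsection{Interaction}
Two balls of $\omega$ are in the same component if they are joined by a finite chain of balls of $\omega$, each meeting the next. For finite $\omega$, let $N_{cc}(\omega)$ be the number of components. For any $\omega$ and any bounded $\Lambda\subseteq\R^d$, the local number of components is
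\[
N_{cc}^\Lambda(\omega)=\lim_{\Delta\uparrow\R^d}\big(N_{cc}(\omega_\Delta)-N_{cc}(\omega_{\Delta\setminus\Lambda})\big).
\]
This limit exists and is finite \cite[Section 2.2]{dh15}. The effect of adding a finite configuration $\eta$ to a configuration $\zeta$ is measured by
\begin{equation}\label{eq:H}
H(\eta|\zeta):=\lim_{\Delta\uparrow\R^d}\big(N_{cc}(\zeta_\Delta+\eta)-N_{cc}(\zeta_\Delta)\big)
=N_{cc}^\Lambda(\zeta+\eta)-N_{cc}^\Lambda(\zeta),
\end{equation}
where $\Lambda$ is any bounded set containing the centres of $\eta$. These increments add up, and a new ball creates at most one component, so
\begin{equation}\label{eq:upper}
H(\eta+\eta'|\zeta)=H(\eta|\zeta)+H(\eta'|\zeta+\eta),
\qquad H(\eta|\zeta)\le\#\eta .
\end{equation}

\subsection{Continuum Random Cluster Model}
\begin{definition}
Let $z,q>0$. A CRCM$(z,Q,q)$ is a stationary law $P$ on configurations which satisfies the DLR equations: for each bounded Borel set $\Lambda\subseteq\R^d$, the conditional law of $\omega_\Lambda$ given $\omega_{\Lambda^c}$ has a density with respect to $\pi^z_\Lambda$ proportional to $\eta\mapsto q^{N_{cc}^\Lambda(\eta+\omega_{\Lambda^c})}$.
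\end{definition}
Such a law exists for every $z>0$ in each of the following cases \cite[Theorem 1]{dh15}.
\begin{itemize}
\item[(C1)] $q\ge1$ and $\int R^d\,Q(dR)<\infty$.
\item[(C2)] $q<1$ and $Q([0,R_0])=1$ for some $R_0>0$.
\end{itemize}

\section{Results}\label{sec:results}
\subsection{Percolation results}
Let $\mathrm{Perc}$ be the event that $L(\omega)$ has an unbounded component. The next two theorems are the main results of \cite{h}. All the constants depend only on $Q$, $q$ and $d$.

\begin{theorem}\label{th:1}
Assume (C1).
\begin{itemize}
\item[(i)] There is $z_0>0$ such that $P(\mathrm{Perc})=0$ for every CRCM$(z,Q,q)$ $P$ with $z<z_0$.
\item[(ii)] If $Q(\{0\})=0$, there is $z_1<\infty$ such that $P(\mathrm{Perc})=1$ for every CRCM$(z,Q,q)$ $P$ with $z>z_1$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:2}
Assume (C2).
\begin{itemize}
\item[(i)] There is $z_1<\infty$ such that $P(\mathrm{Perc})=1$ for every CRCM$(z,Q,q)$ $P$ with $z>z_1$.
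\item[(ii)] There is $z_0>0$ such that $P(\mathrm{Perc})=0$ for every CRCM$(z,Q,q)$ $P$ with $z<z_0$.
\end{itemize}
\end{theorem}

\subsection{Radius laws with an atom at zero}
Houdebert conjectured that $Q(\{0\})<1$ suffices in Theorem \ref{th:1}(ii); see \cite[Section 3.1]{h} and \cite[Section 3.2]{dh19}. Our proof allows a small atom, with an explicit bound given in Remark \ref{rem:atom}. For large atoms the conjecture is false.

\begin{theorem}\label{th:3}
Let $q>1$ and $Q=p\delta_0+(1-p)\delta_1$, where $p<1$ is so close to $1$ that
\[
p(q-1)>q(1-p)(\sqrt d+3)^d .
\]
Then, for all sufficiently large $z$, every CRCM$(z,Q,q)$ $P$ satisfies $P(\mathrm{Perc})=0$.
\end{theorem}

From now on $P$ is a CRCM$(z,Q,q)$. Its stationarity is never used.

\section{Stochastic domination}\label{sec:dom}
We use two classical facts about Poisson processes, in this section only.
\begin{itemize}
\item The Harris-FKG inequality \cite[Theorem 20.4]{lp}: two bounded increasing measurable functions of a Poisson process have non-negative covariance.
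\item The phase transition of the Boolean model \cite{mr,gouere}: if $Q\ne\delta_0$ and $\int R^d\,Q(dR)<\infty$, there is $z_c\in(0,\infty)$ such that $\pi^z(\mathrm{Perc})$ equals $0$ for $z<z_c$ and $1$ for $z>z_c$.
\end{itemize}
The following comparison is deduced in \cite{h} from a theorem of Georgii and K\"uneth \cite{gk}. We recall the equally standard derivation from the FKG inequality.

\begin{proposition}\label{prop:dom}
If $q\ge1$ then $P(\mathrm{Perc})\le\pi^{qz}(\mathrm{Perc})$. If $q<1$ the reverse inequality holds.
\end{proposition}
\begin{proof}
Given $\omega_{\Lambda^c}=\zeta$, the density of $\omega_\Lambda$ with respect to $\pi^{qz}_\Lambda$ is proportional to $q^{H(\eta|\zeta)-\#\eta}$. By \eqref{eq:upper} the exponent is decreasing in $\eta$. Let $A$ be an increasing event depending on $\omega_\Lambda$. The Harris-FKG inequality, applied to truncations of the density, gives $P(A)\le\pi^{qz}(A)$ if $q\ge1$ and $P(A)\ge\pi^{qz}(A)$ if $q<1$.

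Apply this to the event $A_{j,n,k}$ that some chain in $\omega_{B(0,k)}$ joins a ball centred in $B(0,j)$ to a ball not contained in $B(0,n)$. The inequalities pass to the monotone limits in $\mathrm{Perc}=\bigcup_j\bigcap_n\bigcup_kA_{j,n,k}$.
\end{proof}

This proves Theorem \ref{th:1}(i) with $z_0=z_c/q$, and Theorem \ref{th:2}(i) with $z_1=z_c/q$.

\section{Void probabilities}\label{sec:void}
A \emph{window} is a bounded Borel subset of $S$. For a window $V$ and a configuration $\zeta$, put
\[
Z_V(\zeta)=e^{zm(V)}\int q^{H(\eta|\zeta)}\,\pi^z_V(d\eta).
\]
We shall bound this partition function using the Poisson generating function
\begin{equation}\label{eq:gen}
e^{zm(V)}\int s^{\#\eta}\,\pi^z_V(d\eta)=e^{szm(V)},\qquad s>0 .
\end{equation}
The first lemma says that the DLR equations hold in any window.

\begin{lemma}\label{lem:void}
Let $V\subseteq U$ be windows. Given $\omega_{U^c}=\zeta$, the density of $\omega_U$ with respect to $\pi^z_U$ is proportional to $q^{H(\cdot|\zeta)}$. Moreover $Z_V\le Z_U$ and, almost surely,
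\[
P\big(\omega(U\setminus V)=0\,\big|\,\omega_{U^c}=\zeta\big)=\frac{Z_V(\zeta)}{Z_U(\zeta)} .
\]
\end{lemma}
\begin{proof}
Take a bounded $\Lambda$ with $U\subseteq\Lambda\times[0,\infty)$. Under $\pi^z_\Lambda$ the restrictions to $U$ and to $U^c$ are independent. Conditioning further in the DLR equation for $\Lambda$ therefore gives a density proportional to $q^{N_{cc}^\Lambda(\zeta+\cdot)}$, and hence to $q^{H(\cdot|\zeta)}$ by \eqref{eq:H}. The $\pi^z_U$-integral of $q^{H(\cdot|\zeta)}$ is $e^{-zm(U)}Z_U(\zeta)$, and its integral over $\{\eta(U\setminus V)=0\}$ is $e^{-zm(U)}Z_V(\zeta)$.
\end{proof}

The second lemma is the usual volume bound.

\begin{lemma}\label{lem:pack}
Let $t>0$ and let $\eta$ be a finite configuration with $L(\eta)\subseteq\bigcup_{j=1}^nB(x_j,\rho_j)$. Suppose that, for each $j$, every ball of $\zeta$ which meets $B(x_j,\rho_j)$ has radius at least $\rho_j/t$. Then $H(\eta|\zeta)\ge-(t+2)^d\,n$.
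\end{lemma}
\begin{proof}
By \eqref{eq:H} we may take $\zeta$ finite. Components of $L(\zeta)$ which miss $L(\eta)$ remain components when $\eta$ is added. So it is enough to show that at most $(t+2)^d$ components meet $B(x_j,\rho_j)$. This is clear if $\rho_j=0$. Otherwise each of them contains a ball of radius exactly $\rho_j/t$ which meets $B(x_j,\rho_j)$. These balls are disjoint and lie in $B(x_j,(t+2)\rho_j/t)$, and we compare volumes.
\end{proof}

The third lemma is Peierls' argument, proved in Section \ref{sec:annex}. A \emph{path} is a sequence of distinct sites of $\Z^d$ in which consecutive sites are at sup-distance $1$. We fix $\varepsilon=3^{-d}/2$.

\begin{lemma}\label{lem:peierls}
Let $\Bad$ be a random subset of $\Z^d$ with $P(F\subseteq\Bad)\le\varepsilon^{\#F}$ for every finite $F\subseteq\Z^d$. Then almost surely $\Bad$ contains no infinite path, and $\Z^d\setminus\Bad$ contains one.
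\end{lemma}

\section{Proof of Theorem \ref{th:1}: the supercritical phase}\label{sec:large}
Let $q\ge1$ and $Q(\{0\})=0$. Choose $0<a\le b<\infty$ with $Q([a,b])>0$, and put $\delta=a/\sqrt d$. For $i\in\Z^d$ define a window of good balls and a window of tiny balls,
\[
G_i=\big(\delta i+[0,\delta)^d\big)\times[a,b],
\qquad
T_i=B(\delta i,3b)\times[0,r).
\]
Since $Q([0,r))\to0$ as $r\to0$, we can fix $r\in(0,a]$ such that
\[
\gamma:=m(G_0)-q\,m(T_0)>0 .
\]

Let $F\subseteq\Z^d$ have $n$ sites. Put $G=\bigcup_{i\in F}G_i$, $T=\bigcup_{i\in F}T_i$ and $U=G\cup T$, and let $\zeta$ be a configuration in $U^c$. The balls of $G_i$ lie in $B(\delta i,2b)$. For $i\in F$, a ball of $\zeta$ which meets $B(\delta i,2b)$ has radius at least $r$, because otherwise it would belong to $T_i$. Lemma \ref{lem:pack} thus gives $H(\eta|\zeta)\ge-Kn$ for every configuration $\eta$ in $G$, where $K=(2b/r+2)^d$. Hence $Z_U(\zeta)\ge Z_G(\zeta)\ge q^{-Kn}e^{zm(G)}$. On the other hand $Z_T(\zeta)\le e^{qzm(T)}$, by \eqref{eq:upper} and \eqref{eq:gen}. As $U\setminus T=G$, $m(G)=n\,m(G_0)$ and $m(T)\le n\,m(T_0)$, Lemma \ref{lem:void} yields
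\begin{equation}\label{eq:large}
P\big(\omega(G)=0\,\big|\,\omega_{U^c}=\zeta\big)
=\frac{Z_T(\zeta)}{Z_U(\zeta)}
\le\frac{e^{qzm(T)}}{q^{-Kn}e^{zm(G)}}
\le\big(q^Ke^{-\gamma z}\big)^n .
\end{equation}

For $z>z_1:=\gamma^{-1}\ln(q^K/\varepsilon)$, Lemma \ref{lem:peierls} therefore applies to $\Bad=\{i:\omega(G_i)=0\}$. Almost surely there is an infinite path of sites with $\omega(G_i)>0$. Each ball of $G_i$ covers the closed cube $\delta i+[0,\delta]^d$, whose diameter is $a$, and consecutive cubes along the path intersect. So $P(\mathrm{Perc})=1$. \qed

\begin{remark}\label{rem:atom}
The proof uses no moment of $Q$, and uses $Q(\{0\})=0$ only to obtain $\gamma>0$. It therefore works whenever, for some $0<a\le b<\infty$,
\[
q\,Q(\{0\})<\frac1{v_d}\Big(\frac{a}{3b\sqrt d}\Big)^d\,Q([a,b]).
\]
\end{remark}

\section{Proof of Theorem \ref{th:2}: the subcritical phase}\label{sec:small}
Assume (C2) and put $c=\sqrt d+3R_0$. For $i\in\Z^d$ consider the conical window
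\[
U_i=\{(x,R)\in S:\ |x-i|+2R\le c\}.
\]
It contains every ball of radius at most $R_0$ which meets the cube $i+[0,1]^d$. If a ball $(x,R)\in U_i$ meets a ball $(y,R')\notin U_i$, then
\[
|x-i|+2R\le c<|y-i|+2R'\le|x-i|+R+3R',
\]
so that $R'>R/3$. Apply Lemma \ref{lem:pack} with $t=3$, covering $L(\eta)$ by the balls of $\eta$ themselves. It gives $H(\eta|\zeta)\ge-5^d\,\#\eta$ for all configurations $\eta$ in $U_i$ and $\zeta$ in $U_i^c$. As $q<1$, this means $q^{H(\eta|\zeta)}\le s^{\#\eta}$ with $s=q^{-5^d}$. By Lemma \ref{lem:void} with $V=\emptyset$, and by \eqref{eq:gen},
\begin{equation}\label{eq:small}
P\big(\omega(U_i)>0\,\big|\,\omega_{U_i^c}=\zeta\big)
=1-\frac1{Z_{U_i}(\zeta)}
\le1-e^{-szm(U_0)}=:\theta(z).
\end{equation}

Put $\Bad=\{i:\omega(U_i)>0\}$ and fix an integer $\ell>2c$. A finite set $F\subseteq\Z^d$ has at least $\#F/\ell^d$ sites in one coset of $\ell\Z^d$, and the windows of these sites are disjoint. Applying \eqref{eq:small} to each of them in turn gives
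\[
P(F\subseteq\Bad)\le\theta(z)^{\#F/\ell^d}.
\]
Since $\theta(z)\to0$ as $z\to0$, there is $z_0>0$ such that Lemma \ref{lem:peierls} applies for $z<z_0$. Then almost surely $\Bad$ contains no infinite path. By the DLR equations all radii are almost surely at most $R_0$, so $i\in\Bad$ whenever $L(\omega)$ meets $i+[0,1]^d$. An unbounded component would meet the cubes of an infinite path. So $P(\mathrm{Perc})=0$. \qed

\section{Proof of Theorem \ref{th:3}: a large atom at zero}\label{sec:atom}
Put $c=\sqrt d+3$ and fix $i\in\Z^d$. Let $D=B(i,c)$, $G=D\times\{1\}$, $T=D\times\{0\}$ and $U_i=G\cup T$. Let $E_i$ be the event that a ball of radius $1$ meets $i+[0,1]^d$. Such a ball belongs to $G$ and lies in $B(i,c-1)$. Almost surely the balls of $\zeta=\omega_{U_i^c}$ have radius at most $1$ and are centred outside $D$, so they miss $B(i,c-1)$.

A new ball of radius $0$ never merges components, and it creates one exactly when its centre is uncovered. Using \eqref{eq:gen} on the covered and uncovered parts of $D$, we get for every configuration $\xi$
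\[
Z_T(\xi)=\exp\Big(zp\big(q|D|-(q-1)\,|D\cap L(\xi)|\big)\Big).
\]
If a configuration $\eta$ in $G$ belongs to $E_i$, adding it to $\zeta$ covers a further volume of at least $v_d$ in $D$. Hence $Z_T(\zeta+\eta)\le e^{-zp(q-1)v_d}Z_T(\zeta)$. We now use the density of Lemma \ref{lem:void} and integrate first over the balls in $T$, by \eqref{eq:upper}. Since $Z_T\le Z_{U_i}$ and $Z_G\le e^{qzm(G)}$,
\begin{align*}
P(E_i\,|\,\omega_{U_i^c}=\zeta)
&=e^{zm(G)}\int_{E_i}q^{H(\eta|\zeta)}\,\frac{Z_T(\zeta+\eta)}{Z_{U_i}(\zeta)}\,\pi^z_G(d\eta)\\
&\le e^{-zp(q-1)v_d}Z_G(\zeta)
\le\exp\Big(-zv_d\big(p(q-1)-q(1-p)c^d\big)\Big).
\end{align*}
The right-hand side tends to $0$ as $z\to\infty$. The event $E_i$ depends only on $\omega_{U_i}$, and $U_i\cap U_j=\emptyset$ when $|i-j|>2c$. The coset argument of Section \ref{sec:small} therefore shows that, for large $z$, the set $\{i:E_i\text{ occurs}\}$ almost surely contains no infinite path. So the balls of radius $1$ do not percolate. Balls of radius $0$ create no connection, and $P(\mathrm{Perc})=0$. \qed

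\section{Annex: proof of Lemma \ref{lem:peierls}}\label{sec:annex}
Let $A_n$ be the event that $\Bad$ contains a path of $n$ sites starting in $[-n,n]^d$. Then
\[
P(A_n)\le(2n+1)^d\,3^{dn}\varepsilon^n=(2n+1)^d\,2^{-n}.
\]
By the Borel-Cantelli lemma, almost surely only finitely many $A_n$ occur. This excludes an infinite path in $\Bad$.

Suppose now that $\Z^d\setminus\Bad$ contains no infinite path. We work in the plane $\Z^2\times\{0\}^{d-2}$. For $k\ge1$, let $W$ consist of the sites of $[-k,k]^2$ and all sites which can be reached from them by nearest-neighbour steps onto sites outside $\Bad$. Then $W$ is finite and connected, and its outer neighbours belong to $\Bad$. By planar duality, the outer neighbours of a finite nearest-neighbour connected subset of $\Z^2$ contain a circuit, with diagonal steps allowed, which surrounds that subset \cite[Chapter 2]{kesten}. If this circuit has $n$ sites, then $n\ge k$ and the circuit lies in $[-n,n]^2$, so $A_n$ occurs. As $k$ is arbitrary, infinitely many $A_n$ occur, which has probability $0$. \qed

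\end{document}
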